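\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal deletion in the Kakeya needle problem]{Optimal deletion in the Kakeya needle problem for rectifiable sets}
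\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75}
\keywords{Kakeya needle problem, Besicovitch set, Nikodym set, rectifiable set}

\begin{document}

\begin{abstract}
Every $(n-1)$-rectifiable set in $\R^n$ can be moved inside a Lebesgue null set if at each moment we delete countably many points with a common normal line. We prove that this is sharp, find the exact number of points needed for every analytic hypersurface, and show that a circular arc has the strong Kakeya property only if it is shorter than a semicircle.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^n$, $n\ge2$, be an $(n-1)$-rectifiable set. We want to move $E$ continuously to a new position while covering only a set of measure zero, and for this purpose we may delete a part of $E$ at each moment. This paper is about how small that part can be. Two examples show what kind of answer to expect.

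\begin{enumerate}
\item If $E$ is an ellipse other than a circle, or an ellipsoid other than a sphere, then \emph{it is enough to delete one point at each moment.}
\item If $E$ is a circle or a sphere, then \emph{it is enough to delete two antipodal points at each moment, but if we delete only one point, then the center cannot move at all.}
\end{enumerate}

The difference is that every normal line of a sphere is normal to it at two points. We will see that points with different normal lines can always be separated, whereas corresponding points of parallel hypersurfaces cannot.

\subsection{History}
A set has the \emph{strong Kakeya property} if it can be moved continuously from any position to any other one inside a set of arbitrarily small measure. Line segments in the plane have this property by the theorem of Besicovitch \cite{besicovitch}. Cs\"ornyei, H\'era and Laczkovich \cite{chl} proved that a non-empty closed connected planar set with this property is a point, a segment or a circular arc. Cunningham \cite{cunningham} had asked in 1974 about circular arcs. H\'era and Laczkovich \cite{hl} gave a positive answer for short arcs, and asked whether it holds for every arc other than the full circle; see also \cite{kokenyesi}. Chang and Cs\"ornyei \cite{cc} covered all arcs shorter than a semicircle. Recently Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{jkkms} showed that a circle with two antipodal points removed has the strong Kakeya property.

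The main theorem of \cite{cc} concerns an arbitrary rectifiable $E\subset\R^2$. After discarding a fixed $\cH^1$-null subset, $E$ can be moved inside a Lebesgue null set, as close as we like to any given movement, if at each moment we delete the points whose normal lines pass through a certain point of the projective plane. The deleted sets are $\cH^1$-null. For a smooth closed curve they always contain at least two points. Chang and Cs\"ornyei asked whether the deleted sets can be made smaller, and in particular whether a circle can be translated in a null set with one point deleted at each moment.

In higher dimensions, Chang, Dosidis and Kim \cite{cdk} treated the sphere, deleting a great $(n-2)$-sphere. Li, Wang and Wang \cite{lww} treated all $(n-1)$-rectifiable sets of finite measure. They delete $\cH^{n-1}$-null sets, made up of points whose normal lines meet an axis of codimension two.

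\subsection{Besicovitch sets}
We write $|\cdot|$ for Lebesgue outer measure and $B(x,r)$ for open balls. Hypersurfaces are embedded and have no boundary. A set $E\subset\R^n$ is \emph{rectifiable} if countably many $C^1$ hypersurfaces cover $\cH^{n-1}$-almost all of it; it need not be bounded or have finite measure. We fix any \emph{normal field} of $E$, that is, unit vectors $u_x$, $x\in E$, such that for every $C^1$ hypersurface $\Gamma$, the vector $u_x$ is normal to $\Gamma$ at $\cH^{n-1}$-a.e.\ $x\in E\cap\Gamma$. The \emph{normal line} at $x$ is $\nu_x=x+\R u_x$.

A \emph{path} is a continuous map defined on $[0,1]$. We regard affine maps of $\R^n$, and in particular the elements of the group $\Isom^+(\R^n)$ of orientation-preserving isometries, as $(n+1)\times(n+1)$ matrices, with a fixed norm $\|\cdot\|$. A \emph{modulus} is a non-decreasing $\omega\colon(0,1]\to(0,\infty)$ such that $\omega(\tau)\to0$ and $\omega(\tau)/\tau\to\infty$ as $\tau\to0$.

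\begin{theorem}[Besicovitch set for isometries]\label{thm:main}
Let $E\subset\R^n$ be rectifiable, let $p_0$ be a path in $\Isom^+(\R^n)$, and let $\eps>0$. There are a path $p$ with the same endpoints as $p_0$ and with $\sup_t\|p(t)-p_0(t)\|<\eps$, a Borel family of lines $\ell_t$, and countable sets
\[
D_t\subset\{x\in E:\ \nu_x=\ell_t\}
\]
such that
\begin{equation}\label{eq:main}
\Bigl|\bigcup_{t\in[0,1]}p(t)(E\setminus D_t)\Bigr|=0.
\end{equation}
Moreover, we can make the sets $D_t$ avoid any given $\cH^{n-1}$-null set, and we can ensure that $\|p(t)-p(s)\|\le C\omega(|t-s|)$ for any given modulus $\omega$ and some constant $C$.
\end{theorem}

Thus in every dimension the deleted set is countable and has a single normal line, and no part of $E$ is discarded in advance. If the normal lines of $E$ are distinct outside an $\cH^{n-1}$-null set, then one point is enough. The proof works for other groups as well (Theorem~\ref{thm:group}). With translations alone, we delete points with a common normal direction. With similarities, \emph{one point is enough for every rectifiable set}; in \cite{cc} this was shown for circles.

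\subsection{Nikodym sets}
A Nikodym set does not have to come from a continuous movement, and this lets us delete even less.

\begin{theorem}\label{thm:nikodym}
Let $E\subset\R^n$ be rectifiable and let $\Gamma$ be a $C^1$ hypersurface. There is a set $A$ with $|A|=0$ such that:
\begin{enumerate}
\item for every $y\in\R^n$ there is a $g\in\Isom^+(\R^n)$ such that $y\in g(\Gamma)$ and $g(E)\setminus A$ is a countable subset of a line;
\item if $E$ is $\sigma$-compact and $y\notin A$, then $g$ can be chosen so that $y\in g(\Gamma)$ and $g(E)\setminus A\subset\{y\}$.
\end{enumerate}
\end{theorem}

For example, there is a set of full measure each of whose points lies on a \emph{unit} sphere that meets the set nowhere else. For lines in the plane this is Nikodym's theorem \cite{nikodym}, and for hyperplanes it is due to Falconer \cite{falconer}. In the Nikodym sets for isometric copies in \cite{cc,cdk,lww}, the missing part of each copy is a null set of the kind described above.

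\subsection{The sharpness of our results}
We begin with spheres, for which there is an explicit lower bound.

\begin{theorem}\label{thm:sphere}
Let $c$ be a path in $\R^n$. Suppose that for every $t\in[0,1]$ and every $e\in S^{n-1}$, the set $A$ contains at least one of the points $c(t)\pm e$. Then
\[
|A|\ge|B(c(0),1)\setminus B(c(1),1)|.
\]
\end{theorem}

This answers the question of Chang and Cs\"ornyei in the negative. It also completes the solution of Cunningham's problem.

\begin{corollary}\label{cor:strong}
A subset of $S^{n-1}$ has the strong Kakeya property in $\R^n$ if and only if its complement in $S^{n-1}$ contains two antipodal points. In particular, by \cite{besicovitch,chl}, the non-empty closed connected planar sets with this property are exactly the points, the segments, and the circular arcs shorter than a semicircle.
\end{corollary}

For $n=2$ the ``if'' part is the theorem of \cite{jkkms} quoted above. That paper also obtains the analogous characterization for subsets of a great circle moving on $S^2$, where the necessity comes from \cite{cunningham}.

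The obstruction is not special to spheres. Let $\Gamma$ be a $C^\infty$ hypersurface with a smooth unit normal $u_x$. We call $d\in\R$ \emph{regular} at $x_0\in\Gamma$ if $x\mapsto x+du_x$ is an immersion at $x_0$. Its image near $x_0$ is then a parallel hypersurface, with the same normal lines as $\Gamma$.

\begin{theorem}\label{thm:parallel}
Let $S\subset\R$ be bounded and countable, and suppose that every $d\in\cl S$ is regular at $x_0\in\Gamma$. There are an open neighborhood $\cU$ of $\id$ in $\Isom^+(\R^n)$ and a neighborhood $\Gamma'$ of $x_0$ in $\Gamma$ with the following property. If $p$ is a path in $\cU$ with $p(0)=\id$ and $\Gamma'\not\subset p(1)(\Gamma)$, and if $|A|=0$, then there are $t\in[0,1]$ and $x\in\Gamma$ such that
\[
p(t)(x+du_x)\notin A\qquad\text{for every }d\in S.
\]
\end{theorem}

In other words, unless the hypersurfaces merely slide along themselves, at some moment we must delete all of their corresponding points on one normal line. Infinitely many concentric spheres with radii in $[1,2]$ show that ``countable'' cannot be replaced by ``finite'' in Theorem~\ref{thm:main}. The path cannot be made Lipschitz either (Remark~\ref{rem:lipschitz}).

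For real-analytic hypersurfaces the upper and lower bounds match. Let $k(E)\le\infty$ be the supremum of those $k$ for which there are a non-empty open $\Gamma\subset E$, with a smooth unit normal, and distinct numbers $d_1=0,d_2,\dots,d_k$ such that each map $x\mapsto x+d_iu_x$ is an immersion of $\Gamma$ into $E$.

\begin{theorem}\label{thm:analytic}
Let $E\subset\R^n$ be a real-analytic hypersurface and let $k\ge0$ be an integer. The sets $D_t$ in Theorem~\ref{thm:main} can be chosen to have at most $k$ points, for every $p_0$ and $\eps$, if and only if $k\ge k(E)$. If $E$ is closed and connected and $k<k(E)$, then \eqref{eq:main} can hold with sets $D_t$ of at most $k$ points only when $p(t)(E)$ does not depend on $t$.
\end{theorem}

For the analytic boundary of a convex body, $k(E)=2$ if the body has constant width and $k(E)=1$ otherwise (Remark~\ref{rem:width}). This gives the two examples above. We do not have a formula for the least number of points for an individual non-analytic set, and we do not prove Theorem~\ref{thm:nikodym}(2) for the points $y\in A$.

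\section{Main ideas of the proofs}

\subsection{Two sets at a time}
Each point $x\in E$ determines a hyperplane $H_x$ in the Lie algebra, consisting of the velocities that move $x$ tangentially to $E$. For isometries, knowing $H_x$ is the same as knowing $\nu_x$. To prove Theorem~\ref{thm:main} it is enough to ensure that two points with different hyperplanes are never deleted at the same moment. This reduces the problem to moving \emph{two} small pieces $F_0,F_1$ of $E$, of which we must keep at least one at each moment. Baire's theorem then deals with countably many pairs at once. Category arguments for Besicovitch sets go back to K\"orner \cite{korner}, and two deletion patterns are combined in the treatment of circles in \cite[Section 7]{cc}.

\subsection{Venetian blinds}
For the two-set problem we use the tools of \cite{cc}: zigzags, Venetian blinds, the small neighborhood lemma, and the fact that a nearly tangential movement covers little. In a suitable inner product the hyperplanes of $F_0$ and $F_1$ are almost orthogonal, so every velocity makes an angle of at most about $\pi/4$ with one of them. A single Venetian blind then replaces a segment by a part on which one of the two pieces can be kept, and a remainder that is shorter by a fixed factor. We repeat this on the remainder.

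\subsection{First contacts}
For the lower bounds, suppose that a point $y$ leaves a moving ball for the first time. Then the antipodal point $y'$ is being touched by the ball for the first time. The correspondence $y\mapsto y'$ preserves measure, so a small set cannot contain one point of every such pair. For general parallel hypersurfaces we find common first contacts by sliding paraboloids, as in the Alexandrov--Bakelman--Pucci method (see, e.g., \cite{savin}).

\section{Preliminaries}

\subsection{Tangential velocities}
Let $G$ be a closed subgroup of the group of invertible affine maps of $\R^n$ that contains all translations. Its Lie algebra $\fg$ consists of affine vector fields $X(x)=Lx+b$. For a point $x$ with unit normal $u_x$, put
\[
H_x=\{X\in\fg:\ \langle X(x),u_x\rangle=0\}.
\]
This is a hyperplane in $\fg$, since $\fg$ contains the constant fields.

\begin{lemma}\label{lem:hyperplanes}
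The equality $H_x=H_{x'}$ is equivalent to $u_x=\pm u_{x'}$ for the group of translations, and to $\nu_x=\nu_{x'}$ for $\Isom^+(\R^n)$. For the group $\Sim^+(\R^n)$ of orientation-preserving similarities it implies $x=x'$.
\end{lemma}

\begin{proof}
The hyperplanes agree if and only if the defining functionals are proportional. Testing on constant fields gives $u_x=\pm u_{x'}$, and the remaining condition is $\langle L(x-x'),u_x\rangle=0$ for all linear parts $L$. For all skew-symmetric $L$ this says that $x-x'$ is parallel to $u_x$. Adding $L=I$ forces $x=x'$.
\end{proof}

A \emph{piece} is a compact subset $F$ of a $C^1$ hypersurface, together with the normal directions of that hypersurface. Then $\cH^{n-1}(F)<\infty$, and $x\mapsto H_x$ is continuous on $F$.

\subsection{Paths}
A path $p$ in $G$ has \emph{velocity} $X\in\fg$ on an interval $[a,b]$ if $p(t)=p(a)\exp((t-a)X)$ there. It is \emph{polygonal} if $[0,1]$ splits into finitely many such intervals; we then write $X_t$ for the velocity at time $t$. Every path is a uniform limit of polygonal paths with the same endpoints. Given an inner product $X\cdot Y$ on $\fg$, we put $\len(p,T)=\int_T|X_t|\,dt$. We abbreviate $\bigcup_{t\in T}p(t)(F)$ by $p(T)F$.

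For a modulus $\omega$, let
\[
\|p\|_\omega=\sup_t\|p(t)\|+\sup_{s\ne t}\frac{\|p(t)-p(s)\|}{\omega(|t-s|)}.
\]
Since $\tau/\omega(\tau)\to0$, a uniformly convergent sequence of paths with bounded Lipschitz constants also converges in this norm. Fix $\omega$ and the endpoints. Take the $\|\cdot\|_\omega$-closure of the polygonal paths with these endpoints, and let $\cP$ consist of those paths in the closure whose values are invertible matrices. These paths lie in $G$. As an open subset of a complete metric space, $\cP$ is a Baire space.

The next lemma contains the two key estimates of \cite{cc} in the form we need.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $T$ and $F$ are compact and $|p(T)F|<\eta$, then $|q(T)F|<\eta$ for all paths $q$ uniformly close enough to $p$.
\item If $p$ is polygonal, $T$ is a finite union of intervals and $F$ is a piece, then
\[
|p(T)F|\le C\int_T\int_F|\langle X_t(x),u_x\rangle|\,d\cH^{n-1}(x)\,dt,
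\]
where $C$ depends only on $n$ and an upper bound for $\sup_t\|p(t)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), an open set of measure less than $\eta$ that contains the compact set $p(T)F$ also contains $q(T)F$. For (2), the Jacobian of $(t,x)\mapsto p(t)(x)$ is $|\det p(t)|\,|\langle X_t(x),u_x\rangle|$, and we apply the area formula \cite[3.2.3 and 3.2.5]{federer} in local coordinates.
\end{proof}

\subsection{Null sets}
A path with a sufficiently good modulus takes care of the part of $E$ that is not covered by pieces.

\begin{lemma}\label{lem:null}
If $\cH^{n-1}(N)=0$, then there is a modulus $\omega$ such that $|p([0,1])N|=0$ whenever $\|p\|_\omega<\infty$.
\end{lemma}

\begin{proof}
Choose balls $B_i=B(z_i,r_i)$, $i\ge1$, with $0<r_i<1$ and $\sum r_i^{n-1}<\infty$, such that each point of $N$ lies in infinitely many of them. Choose $\lambda_i\ge1$ with $\lambda_i\to\infty$ and $\sum\lambda_ir_i^{n-1}<\infty$, and put
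\[
\omega(\tau)=\inf_i\max(\lambda_i\tau,r_i).
\]
Then $\omega$ is non-decreasing, $\omega(\tau)\ge\tau$, and $\omega(r_i/\lambda_i)\le r_i$. Also $\omega(\tau)/\tau\to\infty$, because only finitely many $\lambda_i$ lie below any given bound. So $\omega$ is a modulus.

Let $\|p\|_\omega<\infty$ and $R>0$. Divide $[0,1]$ into at most $2\lambda_i/r_i$ intervals of length at most $r_i/\lambda_i$. If $|z_i|\le R$, this covers $p([0,1])B_i$ by as many balls of radius $Cr_i$, where $C$ depends only on $p$ and $R$. Hence $\sum_{|z_i|\le R}|p([0,1])B_i|<\infty$. By the Borel--Cantelli lemma, $N\cap B(0,R-1)$ covers a null set. Now let $R\to\infty$.
\end{proof}

\section{Kakeya needle problem for two sets}

In this section a \emph{time set} is a finite union of closed intervals. To \emph{modify} a polygonal path on a time set $T$ is to replace it by a polygonal path that agrees with it outside $T$ and at the endpoints of the intervals of $T$.

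\subsection{Basic zigzag}

\begin{lemma}\label{lem:zigzag}
Let $p$ be polygonal, with velocity $X=X'+X''$ on a time set $T$, and let $\eta>0$. We can modify $p$ on $T$ to a path $q$ with $\|q-p\|_\omega<\eta$, and split $T$ into time sets $T',T''$ of equal measure, so that $q$ has velocity $2X'$ on $T'$ and $\len(q,T'')\le|X''||T|+\eta$.
\end{lemma}

\begin{proof}
Divide $T$ into short intervals. On an interval of length $h$, use velocity $2X'$ in the first half and $2Z$ in the second half, where
\[
Z=h^{-1}\log\bigl(\exp(-hX')\exp(hX)\bigr)=X''+O(h).
\]
For small $h$ we have $Z\in\fg$ and $\exp(hX')\exp(hZ)=\exp(hX)$, so $q=p$ at the division points. As the mesh tends to zero, $q\to p$ uniformly and with bounded Lipschitz constants.
\end{proof}

\subsection{Venetian blind}
For a unit vector $Y\in\fg$ and $\delta>0$, let
\[
V(Y,\delta)=\{(Y+W)^\perp:\ W\perp Y,\ |W|\le\delta\}.
\]
This is a closed neighborhood of $Y^\perp$ in the space of hyperplanes of $\fg$.

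\begin{lemma}\label{lem:blind}
Let $F$ be a piece with $H_x\in V(Y,\delta)$ for all $x\in F$. Let $p$ be polygonal, with velocity $X\ne0$ on a closed interval $I$, and let $0<\eta<1$. We can modify $p$ on $I$ to a path $q$ with $\|q-p\|_\omega<\eta$, and split $I$ into time sets $T,B$ with disjoint interiors, so that
\[
|q(T)F|<\eta,\qquad \len(q,B)\le\bigl(|X\cdot Y|+3\delta|X|\bigr)|I|+\eta.
\]
\end{lemma}

\begin{proof}
Write $H_x=(Y+W_x)^\perp$ as above and put $s(x)=-X\cdot(Y+W_x)$. Then $s$ is continuous on $F$ and $X+s(x)Y\in H_x$. For a large integer $k$, let
\[
s_j=-X\cdot Y-\delta|X|+\frac{2j\delta|X|}{k},\qquad F_j=\{x\in F:\ s_j\le s(x)\le s_{j+1}\}.
\]
The pieces $F_0,\dots,F_{k-1}$ cover $F$, and each point lies in at most two of them.

We construct paths $q_0,\dots,q_{k-1}$ and time sets $I\supset T_0\supset\dots\supset T_{k-1}$ such that $|T_j|=2^{-j-1}|I|$ and $q_j$ has velocity $2^{j+1}(X+s_jY)$ on $T_j$. For $j=0$, apply Lemma~\ref{lem:zigzag} to $p$ on $I$ with $X=(X+s_0Y)-s_0Y$. For $j\ge1$, apply it to $q_{j-1}$ on $T_{j-1}$ with
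\[
2^j(X+s_{j-1}Y)=2^j(X+s_jY)-2^j(s_j-s_{j-1})Y.
\]
In each step $T_j$ is the set $T'$, and we add $T''$ to $B$. Put $q=q_{k-1}$ and $T=T_{k-1}$. If the errors in these steps add up to less than $\eta$, then $\|q_j-p\|_\omega<\eta$ for all $j$, and
\[
\len(q,B)\le(|s_0|+s_{k-1}-s_0)|I|+\eta\le\bigl(|X\cdot Y|+3\delta|X|\bigr)|I|+\eta.
\]

For $x\in F_j$ we have $\langle(X+s_jY)(x),u_x\rangle=(s_j-s(x))\langle Y(x),u_x\rangle$. So by Lemma~\ref{lem:basic}(2),
\[
|q_j(T_j)F_j|\le C\cH^{n-1}(F_j)/k,
\]
with $C$ independent of $k$ and $j$. By Lemma~\ref{lem:basic}(1), we can make the later zigzags so fine that $|q(T_j)F_j|<C\cH^{n-1}(F_j)/k+\eta/(2k)$. Since $T\subset T_j$ for all $j$, summing gives $|q(T)F|<2C\cH^{n-1}(F)/k+\eta/2$. This is less than $\eta$ if $k$ was chosen large enough.
\end{proof}

\subsection{Main construction}

\begin{proposition}\label{prop:two}
Any two distinct hyperplanes of $\fg$ have closed neighborhoods $V_0,V_1$ with the following property. Let $F_0,F_1$ be pieces with $H_x\in V_i$ for $x\in F_i$. Then for a residual set of $p\in\cP$ there is a Lebesgue null set $A$ such that
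\[
\text{for every $t$,}\qquad p(t)(F_0)\subset A\quad\text{or}\quad p(t)(F_1)\subset A.
\]
\end{proposition}

\begin{proof}
Choose the inner product on $\fg$ so that the two hyperplanes are $Y_0^\perp$ and $Y_1^\perp$, where $Y_0,Y_1$ are orthonormal. Put $V_i=V(Y_i,1/20)$. For $\eta>0$, let $\cP_\eta$ be the set of those $p\in\cP$ for which there are compact sets $T_0,T_1$ with
\begin{equation}\label{eq:two}
T_0\cup T_1=[0,1],\qquad|p(T_0)F_0|+|p(T_1)F_1|<\eta.
\end{equation}
This set is open by Lemma~\ref{lem:basic}(1). We show that it is dense.

Start with a polygonal $p\in\cP$, and with $T_0=T_1=\emptyset$ and $B=[0,1]$. Consider an interval of $B$ on which the velocity is a constant $X\ne0$. There is an $i\in\{0,1\}$ with $|X\cdot Y_i|\le|X|/\sqrt2$. Apply Lemma~\ref{lem:blind} on this interval to $F_i$ and $Y_i$, add the resulting set $T$ to $T_i$, and leave the remainder in $B$. Do this for each of the finitely many such intervals. Since $1/\sqrt2+3/20<9/10$, with small enough errors this multiplies the length of the path on $B$ by at most $9/10$.

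Repeat this $m$ times. Each round changes the path only on the current $B$, so it does not affect the earlier estimates. All errors are at our disposal. We therefore obtain a path $q$, as close to $p$ in $\cP$ as we wish, with
\[
|q(T_0)F_0|+|q(T_1)F_1|<\eta/2,\qquad\len(q,B)\le(9/10)^m\len(p,[0,1]).
\]
By Lemma~\ref{lem:basic}(2), $|q(B)F_0|\le C\len(q,B)$, with $C$ independent of $m$. For large $m$ this is less than $\eta/2$. Adding $B$ to $T_0$, we get $q\in\cP_\eta$.

Finally, let $p\in\bigcap_m\cP_{2^{-m}}$, and let $T_0^m,T_1^m$ be as in \eqref{eq:two} with $\eta=2^{-m}$. The set
\[
A=\limsup_{m\to\infty}\bigl(p(T_0^m)F_0\cup p(T_1^m)F_1\bigr)
\]
is null. For each $t$ there is an $i$ such that $t\in T_i^m$ for infinitely many $m$, and then $p(t)(F_i)\subset A$.
\end{proof}

\section{Besicovitch and Nikodym sets}

\subsection{The main theorem}

\begin{theorem}\label{thm:group}
Let $G$ be a closed group of affine maps containing the translations. Let $E$ be rectifiable, let $\cH^{n-1}(N_0)=0$, and let $\omega_0$ be a modulus. Every path $p_0$ in $G$ can be uniformly approximated by paths $p$ in $G$ with the same endpoints and with $\|p\|_{\omega_0}<\infty$, for which there are a Lebesgue null set $A$ and a Borel family of hyperplanes $H^t\subset\fg$ such that, for every $t$,
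\[
D_t:=\{x\in E:\ p(t)(x)\notin A\}\subset\{x\in E\setminus N_0:\ H_x=H^t\}.
\]
\end{theorem}

\begin{proof}
Choose pieces $K_1,K_2,\dots$ and an $\cH^{n-1}$-null set $N\supset N_0$ such that $E\setminus N\subset\bigcup K_j$, and such that the given normal field agrees, up to sign, with that of $K_j$ on $(E\setminus N)\cap K_j$. For $x\in K_j$, let $H_{x,j}$ be the hyperplane defined by the normal of $K_j$. Define $\cP$ using the endpoints of $p_0$ and the minimum of $\omega_0$ and the modulus that Lemma~\ref{lem:null} provides for $N$.

By the Lindel\"of property, there are countably many pairs $(V_0,V_1)$ from Proposition~\ref{prop:two} such that the products $V_0\times V_1$ cover all pairs of distinct hyperplanes. For each of these pairs and for all $j,j'$, apply the proposition to
\[
F_0=\{x\in K_j:\ H_{x,j}\in V_0\},\qquad F_1=\{x\in K_{j'}:\ H_{x,j'}\in V_1\}.
\]
The paths of $\cP$ at uniform distance less than $\eps$ from $p_0$ form a non-empty open set. By Baire's theorem, it contains a path $p$ for which all these applications succeed. Let $A$ be a null $G_\delta$ set containing $p([0,1])N$ and the countably many null sets given by the proposition. Then $D_t\cap N=\emptyset$.

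Suppose that $x\in K_j$, $x'\in K_{j'}$, and that neither $p(t)(x)$ nor $p(t)(x')$ is in $A$. Then $H_{x,j}=H_{x',j'}$, since otherwise $(x,x')\in F_0\times F_1$ for one of our pairs. Therefore
\[
\bigcup_j\{(t,H_{x,j}):\ x\in K_j,\ p(t)(x)\notin A\}
\]
is the graph of a function $t\mapsto H^t$ on a subset of $[0,1]$. This graph is $\sigma$-compact, so the domain and the function are Borel. We extend the function by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G=\Isom^+(\R^n)$. By Lemma~\ref{lem:hyperplanes}, we may replace hyperplanes by normal lines in the last paragraph of the previous proof, and this gives the Borel family $\ell_t$. If a line is normal to a $C^1$ hypersurface at $x$, then $x$ is an isolated point of their intersection. So each $D_t\cap K_j$ is countable, and hence so is $D_t$.
\end{proof}

\subsection{Construction of a Nikodym set}
Let $G=\Isom^+(\R^n)$. In proving Theorem~\ref{thm:nikodym} we may replace $E$ by $E\cup\Gamma$, and we choose the normal field to be normal to $\Gamma$ at every point of $\Gamma$. Define $\pi\colon G\times\Gamma\to\R^n$ by $\pi(g,x)=g(x)$. This map is continuous, open and onto.

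\begin{lemma}\label{lem:dense}
There is a null set $A_0$ that satisfies Theorem~\ref{thm:nikodym}(1), and such that for every $y\notin A_0$, the pairs $(g,x)$ with $g(E\setminus\nu_x)\subset A_0$ are dense in $\pi^{-1}(y)$.
\end{lemma}

\begin{proof}
Let $O\subset G\times\Gamma$ be open and $(g_0,x_0)\in O$. Choose a small open cylinder $Q$ around $x_0$ that $\Gamma$ divides into two components, and a neighborhood $\cU$ of $g_0$ with $\cU\times(\Gamma\cap Q)\subset O$. For small $\tau>0$, the path
\[
p_0(t)(z)=g_0\bigl(z+(2t-1)\tau u_{x_0}\bigr)
\]
stays in $\cU$, and $p_0(t)^{-1}(g_0(x_0))$ moves inside $Q$ from one component to the other. Take a path $p$ from Theorem~\ref{thm:main} very close to $p_0$. Then $p$ stays in $\cU$, and $p(t)^{-1}(y)$ crosses $\Gamma\cap Q$ for every $y$ near $g_0(x_0)$. So each such $y$ equals $p(t)(x)$ for some $(p(t),x)\in O$.

Countably many of these neighborhoods cover $\pi(O)$. Let $O$ run through a countable base, and let $A_0$ be the union of the null sets \eqref{eq:main} for all the paths used. Then (1) holds. If $y=p(t)(x)\notin A_0$, then $x\in D_t$, so $D_t\subset\nu_x$. This proves the density statement.
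\end{proof}

Applying the lemma with $E$ and $\Gamma$ equal to a hyperplane, we obtain a null set $L$ of the classical Nikodym type: for every $y\notin L$, the lines through $y$ that lie in $L\cup\{y\}$ are dense among all lines through $y$. We use $L$ to hide the remaining points of the normal line.

\begin{proof}[Proof of Theorem~\ref{thm:nikodym}]
It remains to prove (2). Let $\cZ$ be the space of compact sets $Z\subset G\times\Gamma$ with $|\pi(Z)|\ge1$, with the Hausdorff metric coming from a complete metric on $G\times\Gamma$. The condition $|\pi(Z)|\ge1$ is closed, so $\cZ$ is a non-empty complete space. Fix a compact $K\subset E$ and $\delta,\eps>0$. We claim that those $Z\in\cZ$ for which
\begin{equation}\label{eq:Z}
\Bigl|\bigcup_{(g,x)\in Z}g\bigl(K\setminus B(x,\delta)\bigr)\Bigr|<\eps
\end{equation}
form a dense open set. For open $U\subset\R^n$, the set
\[
O_U=\{(g,x):\ g(K\setminus B(x,\delta))\subset U\}
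\]
is open, and \eqref{eq:Z} says that $Z\subset O_U$ for some open $U$ with $|U|<\eps$. This proves openness.

For density, let $Z_0\in\cZ$ and let $O$ be its open $\sigma$-neighborhood. Then $\pi(O)$ is an open set containing the compact set $\pi(Z_0)$, so $|\pi(O)|>1$. Choose an open $U\supset A_0\cup L$ with $|U|<\eps$. Let $y\in\pi(O)\setminus(A_0\cup L)$, say $y=g(x)$ with $(g,x)\in O$. After rotating $g$ slightly around $y$, we may assume that $g(\nu_x)\setminus\{y\}\subset L$. Since $K$ is bounded and the normal line of $\Gamma$ varies continuously, every $(g',x')$ near $(g,x)$ satisfies
\[
g'\bigl((K\cap\nu_{x'})\setminus B(x',\delta)\bigr)\subset U.
\]
By Lemma~\ref{lem:dense}, one of these pairs lies in $O\cap\pi^{-1}(y)$ and also satisfies $g'(E\setminus\nu_{x'})\subset A_0$. This pair belongs to $O_U$. Hence $|\pi(O\cap O_U)|=|\pi(O)|>1$, and the $\sigma$-compact set $O\cap O_U$ contains a set $Z\in\cZ$. Adding to $Z$ a finite $\sigma$-net of $Z_0$ brings it within distance $\sigma$ of $Z_0$, and changes the union in \eqref{eq:Z} only by a null set. The claim is proved.

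Let $K$ run through countably many compact sets with union $E$, and let $\delta,\eps$ run through the positive rationals. Baire's theorem gives a $Z\in\cZ$ for which $A_1=\bigcup_{(g,x)\in Z}g(E\setminus\{x\})$ is null. By the Lebesgue density theorem, the complement $A_2$ of $\pi(Z)+\Q^n$ is null. The set $A=A_0\cup(A_1+\Q^n)\cup A_2$ has the required properties.
\end{proof}

\section{Sharpness}

\subsection{Spheres}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We may assume that $A$ is open. By the compactness of $[0,1]\times S^{n-1}$, the hypothesis then survives small uniform perturbations of $c$. So we may assume that $c$ is polygonal, with the same endpoints. Put $\Phi_\pm(t,e)=c(t)\pm e$. Both maps have Jacobian $J(t,e)=|\langle c'(t),e\rangle|$. Consider the Borel set
\[
D=\{(t,e)\in(0,1]\times S^{n-1}:\ |\Phi_-(t,e)-c(s)|<1\text{ for all }s<t\}.
\]
If $(t,e)\in D$, then $t$ is the first time at which $\Phi_-(t,e)$ lies on the moving sphere. The points $\Phi_\pm(t,e)$ are at distance $2$, so the triangle inequality gives $|\Phi_+(t,e)-c(s)|>1$ for all $s<t$. Thus $t$ is also the first time at which $\Phi_+(t,e)$ lies on the sphere. It follows that $\Phi_-$ and $\Phi_+$ are injective on $D$. Their images are disjoint, since they lie inside and outside $B(c(0),1)$, respectively.

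The sets $D_\pm=D\cap\Phi_\pm^{-1}(A)$ cover $D$. By the area formula,
\[
|A|\ge|\Phi_+(D_+)|+|\Phi_-(D_-)|=\int_{D_+}J+\int_{D_-}J\ge\int_DJ=|\Phi_-(D)|.
\]
Every point of $B(c(0),1)\setminus B(c(1),1)$ leaves the moving ball at some first time, and so belongs to $\Phi_-(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
If $E\subset S^{n-1}$ meets every antipodal pair, then for any movement of $E$, the set it covers satisfies the hypothesis of Theorem~\ref{thm:sphere}, with $c$ the path of the center. So $E$ does not have the strong Kakeya property.

Now suppose that $\pm e_0\notin E$. Apply Theorem~\ref{thm:group} to the whole sphere and the group of translations. We obtain a path $c$ between the two prescribed centers, and a null set $A$ that contains each sphere $c(t)+S^{n-1}$ except for at most one antipodal pair. Let $U\supset A$ be open with $|U|<\eps$. The set
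\[
\{(t,\pm e):\ c(t)+e\notin U\}\subset[0,1]\times\P^{n-1}
\]
is compact, and it is the graph of a function. That function is therefore continuous on a compact subset of $[0,1]$. Extend it to a path in $\P^{n-1}$, using shortest geodesics in the gaps, and lift this to a path $R$ in $SO(n)$ through the fibration $R\mapsto\pm Re_0$. Then $c(t)+R(t)E\subset U$ for all $t$. At the beginning and at the end we add rotations around the center, which cover a null set.
\end{proof}

\begin{remark}\label{rem:lipschitz}
If $c$ is Lipschitz and $|A|=0$, then by the area formula $J=0$ a.e.\ on $\Phi_+^{-1}(A)$. So at almost every time with $c'(t)\ne0$, almost all of the sphere must be deleted. Hence the condition $\omega(\tau)/\tau\to\infty$ cannot be relaxed to allow Lipschitz paths in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Parallel hypersurfaces}
We now prove Theorem~\ref{thm:parallel}. Choose coordinates in which $x_0=0$ and $u_{x_0}=e_n$. Let $K$ be the closed ball of radius $3r$ around $0$ in $\R^{n-1}$. If $r$ and $\cU$ are small, then for $g\in\cU$ the image under $g$ of a small part of $\Gamma$ contains the graph of a function $w_g$ on $K$, and $w_g(a)$ is smooth in $(g,a)$. Let $u_g(a)$ be the upward unit normal of this graph, and put
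\[
P_g^d(a)=(a,w_g(a))+d\,u_g(a).
\]
This point has the form $g(x+du_x)$, where $x\in\Gamma$ does not depend on $d$. The range of the derivative $DP_g^d(a)$ is orthogonal to $u_g(a)$.

The maps $DP^d_{\id}(0)$ are injective for $d$ in the compact set $\cl S$. After shrinking $r$ and $\cU$, there is therefore a $\kappa>0$ such that
\begin{equation}\label{eq:bilip}
|P_g^d(a)-P_g^d(a')|\ge\kappa|a-a'|,\qquad\langle u_g(a),e_n\rangle\ge\kappa
\end{equation}
for all $a,a'\in K$, $g\in\cU$ and $d\in\cl S$. We may also assume that the second derivatives of the maps $P_g^d$ are uniformly bounded.

\begin{lemma}\label{lem:touch}
If $\cU$ is small enough, there is an $M>0$ such that for $g,h\in\cU$, $d\in S$ and $a,a'\in K$, the equality $P_g^d(a)=P_h^d(a')$ implies
\[
|w_g(a)-w_h(a)|\le M|\nabla w_g(a)-\nabla w_h(a)|^2.
\]
\end{lemma}

\begin{proof}
Put $\Delta=w_g(a)-w_h(a)$ and $\zeta=u_g(a)-u_h(a)$. Then
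\[
P_h^d(a')-P_h^d(a)=P_g^d(a)-P_h^d(a)=\Delta e_n+d\zeta,
\]
so $|a'-a|\le C(|\Delta|+|\zeta|)$ by \eqref{eq:bilip}. Take the inner product with $u_h(a)$. On the left we get $O(|a'-a|^2)$, by Taylor's formula. On the right we get $\Delta\langle e_n,u_h(a)\rangle-d|\zeta|^2/2$, since both normals are unit vectors. Hence $|\Delta|\le C'(\Delta^2+|\zeta|^2)$. Shrinking $\cU$ makes $|\Delta|\le1/(2C')$, and then $|\Delta|\le2C'|\zeta|^2$. Finally, the unit normal of a graph is a Lipschitz function of the gradient.
\end{proof}

Put $\lambda=4M$, and shrink $\cU$ once more so that on $K$,
\begin{equation}\label{eq:small}
|\nabla(w_g-w_{\id})|\le\frac r{2\lambda},\qquad\|D^2(w_g-w_{\id})\|\le\frac1\lambda\qquad(g\in\cU),
\end{equation}
where the last norm is the operator norm. For a polygonal path $p$ in $\cU$ with $p(0)=\id$, write $v_t=w_{p(t)}-w_{\id}$ and $\Phi_d(t,a)=P^d_{p(t)}(a)$. Let $D$ be the Borel set of those $(t,a)\in(0,1]\times K$ for which
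\begin{equation}\label{eq:D}
|v_t(a)-v_s(a)|>M|\nabla v_t(a)-\nabla v_s(a)|^2\qquad\text{for all }s<t.
\end{equation}
By Lemma~\ref{lem:touch} and \eqref{eq:bilip}, \emph{each $\Phi_d$, $d\in S$, is injective on $D$}. The next lemma says that this set of common first contacts is large.

\begin{lemma}\label{lem:mass}
We have $\displaystyle\int_{|b|<r}|v_1(b)|\,db\le2^n\int_D|\partial_tv_t(a)|\,da\,dt$.
\end{lemma}

\begin{proof}
Define
\[
\Psi(t,a)=\Bigl(a-\lambda\nabla v_t(a),\ v_t(a)-\frac\lambda2|\nabla v_t(a)|^2\Bigr)=(\Psi',\Psi_n).
\]
Since $d\Psi_n-\langle\nabla v_t,d\Psi'\rangle=\partial_tv_t\,dt$, the Jacobian of $\Psi$ is
\[
|\partial_tv_t|\,|\det(I-\lambda D^2v_t)|\le2^{n-1}|\partial_tv_t|.
\]
We claim that $\Psi(D)$ contains every $(b,h)$ with $|b|<r$ and $0<h<v_1(b)$. By the area formula, this bounds the integral of the positive part of $v_1$ by half of the right-hand side. The same argument for $-v_t$ bounds the negative part.

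Let $\varphi_t(a)=v_t(a)-|a-b|^2/(2\lambda)$. The continuous function $t\mapsto\max_K\varphi_t$ equals $0$ at $t=0$ and exceeds $h$ at $t=1$. Let $t$ be the first time at which it equals $h$, and let $a$ be a maximum point of $\varphi_t$. From $\varphi_t(a)\ge\varphi_t(b)$ and \eqref{eq:small} we get $|a-b|\le r$. So $a$ is an interior point of $K$, and $a-b=\lambda\nabla v_t(a)$. This means that $\Psi(t,a)=(b,h)$.

Let $s<t$, and put $\xi=\nabla\varphi_s(a)=\nabla v_s(a)-\nabla v_t(a)$. By \eqref{eq:small}, $a+\lambda\xi/2\in K$ and $\|D^2\varphi_s\|\le2/\lambda$. Therefore
\[
\varphi_t(a)=h>\varphi_s(a+\lambda\xi/2)\ge\varphi_s(a)+\frac\lambda4|\xi|^2.
\]
This gives \eqref{eq:D}, so $(t,a)\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Let $\Gamma'$ be the graph of $w_{\id}$ over $\{|b|<r\}$. Suppose that the conclusion fails for $p$ and $A$. Given $\eps>0$, choose open sets $U_d\supset A$, $d\in S$, with $\sum_d|U_d|<\eps$. Then for every $(t,a)\in[0,1]\times K$ there is a $d\in S$ with $P^d_{p(t)}(a)\in U_d$. By compactness, finitely many $d$ suffice, and the property survives small uniform perturbations of $p$. So we may replace $p$ by a polygonal path in $\cU$ with the same endpoints. This does not change $v_1$.

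The derivatives of $\Phi_d$ in $a$ span the orthogonal complement of $u=u_{p(t)}(a)$, and $\langle\partial_t\Phi_d,u\rangle=\partial_tv_t\,\langle e_n,u\rangle$. By \eqref{eq:bilip}, the Jacobian of $\Phi_d$ is at least $\kappa^n|\partial_tv_t|$. As $\Phi_d$ is injective on $D$, the area formula gives
\[
\int_D|\partial_tv_t|\le\sum_{d\in S}\int_{D\cap\Phi_d^{-1}(U_d)}|\partial_tv_t|\le\kappa^{-n}\sum_{d\in S}|U_d|<\kappa^{-n}\eps.
\]
Since $\eps$ is arbitrary, Lemma~\ref{lem:mass} shows that $v_1(b)=0$ for $|b|<r$. That is, $\Gamma'\subset p(1)(\Gamma)$, a contradiction.
\end{proof}

\subsection{Analytic hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We use the true normal lines of $E$. The map $x\mapsto\nu_x$ is an analytic immersion of $E$ into the manifold of lines: if a tangent vector is in the kernel of its derivative, then it is both parallel and orthogonal to $u_x$. Cover $E$ by countably many open sets $\Gamma_i$ on which $\nu$ is an embedding, and put
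\[
Z_{ij}=\{x\in\Gamma_i:\ \nu_x\in\nu(\Gamma_j)\}.
\]
In a small connected neighborhood of each of its points, $Z_{ij}$ is the zero set of an analytic map. So it either contains this neighborhood or is $\cH^{n-1}$-null in it. Hence the union $N$ of the sets $Z_{ij}\setminus\operatorname{int}Z_{ij}$ is $\cH^{n-1}$-null.

Suppose that distinct points $x_1,\dots,x_m\in E\setminus N$ have the same normal line, and let $x_l\in\Gamma_{i_l}$. Then $x_1$ is an interior point of each $Z_{i_1i_l}$. So $\psi_l=(\nu|_{\Gamma_{i_l}})^{-1}\circ\nu$ is an immersion of a connected neighborhood of $x_1$ into $E$, with $\psi_l(x_1)=x_l$. It has the form $\psi_l(x)=x+d_l(x)u_x$, and its derivative has range $u_x^\perp$. Differentiating and taking the inner product with $u_x$ shows that $d_l$ is constant. Thus $m\le k(E)$. Applying Theorem~\ref{thm:main} with sets $D_t$ that avoid $N$, we delete at most $k(E)$ points at each moment.

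Conversely, let $k<k(E)$. Choose $\Gamma$ and $S=\{d_1,\dots,d_{k+1}\}$ as in the definition of $k(E)$, and apply Theorem~\ref{thm:parallel} at some $x_0\in\Gamma$. If $p$ is a path in $\cU$ with $p(0)=\id$, and \eqref{eq:main} holds with sets $D_t$ of at most $k$ points, then $\Gamma'\subset p(1)(\Gamma)$. For small $\tau>0$, the translations $p_0(t)$ by $t\tau u_{x_0}$ lie in $\cU$, and $x_0\notin p_0(1)(\Gamma)$. So this $p_0$ cannot be approximated as required.

Finally, let $E$ be closed and connected, and let $p$ be any path for which \eqref{eq:main} holds with sets $D_t$ of at most $k$ points. Fix $t_0$. For $t$ near $t_0$, apply the previous paragraph to the part of the path $p(t_0)^{-1}p$ between $t_0$ and $t$. It shows that $p(t)(E)$ and $p(t_0)(E)$ share an open piece. By analytic continuation they coincide. So $p(t)(E)$ is locally constant, and hence constant.
\end{proof}

\begin{remark}\label{rem:width}
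Let $E$ be the analytic boundary of a convex body. A normal line meets $E$ twice, so $k(E)\le2$. If $k(E)=2$, then by analytic continuation there is a $d\ne0$ such that $x+du_x\in E$ for all $x\in E$, and this map is an immersion on a dense open set. Every normal line is then a double normal of length $|d|$, so the body has constant width. Conversely, if the width is a constant $d$ and $u_x$ is the inner normal, then $x\mapsto x+du_x$ is a smooth involution of $E$, and $k(E)=2$.
\end{remark}

\end{document}
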